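\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{mathrsfs,amssymb}
\usepackage{mathtools}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{leftmargin=25pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\allowdisplaybreaks

\begin{document}
\title[The maximal operator on associate spaces]
{A direct proof of Lerner's criterion for the maximal operator on associate spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the maximal operator is bounded on a Banach function space $X$. We give a short self-contained proof of Lerner's criterion for its boundedness on $X'$, using neither the sharp function nor Muckenhoupt weights. We also give elementary proofs of Lerner's solutions to Nieraeth's conjectures on rescaled and on concave spaces.
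\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a Banach function space over $\R^n$ with associate space $X'$. The Hardy--Littlewood maximal operator and the local maximal operator are given by
$$Mf(x):=\sup_{Q\ni x}\frac1{|Q|}\int_Q|f|,\qquad m_\la f(x):=\sup_{Q\ni x}(f\chi_Q)^*(\la|Q|).$$
Here $0<\la<1$, the star denotes the non-increasing rearrangement, and $Q$ runs over cubes with sides parallel to the axes. Put
$$\ph_X(\la):=\inf_{\|f\|_X=1}\|m_\la f\|_X.$$

The subject of this note is the following theorem of Lerner.

\begin{theorem}[{\cite[Th. 1.3]{L24}}]\label{main}
If $M$ is bounded on a Banach function space $X$, then
\begin{enumerate}[(i)]
\item $\ph_{X'}$ is unbounded;
\item $M$ is bounded on $X'$ provided that $\ph_X(\la_0)>1$ for at least one $\la_0\in(0,1)$.
\end{enumerate}
\end{theorem}

Since $X''=X$, the two parts combine into a criterion.

\begin{cor}[{\cite[Th. 1.4]{L24}}]\label{crit}
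If $M$ is bounded on a Banach function space $X$, then
$$M:X'\to X'\ \Longleftrightarrow\ \sup_\la\ph_X(\la)=\infty\ \Longleftrightarrow\ \sup_\la\ph_X(\la)>1.$$
\end{cor}

In \cite{L24}, part (i) is proved by means of $A_1$ majorants and the reverse H\"older inequality. Part (ii) passes through the Fefferman--Stein inequality $\|f\|_X\le C\|f^\#\|_X$ for the sharp function, and it rests on three earlier results. These are the estimate
\begin{equation}\label{old}
m_\la(Mf)\le Mf+C_{n,\la}f^\#
\end{equation}
from \cite{L00}, an approximation lemma for $f^\#$ from \cite{L10}, and the theorem, also from \cite{L10}, that for such $X$ the Fefferman--Stein inequality is equivalent to the boundedness of $M$ on $X'$.

We give a proof that needs none of these results. If $T$ is the adjoint of a linearized smooth maximal operator, then the mean value theorem shows that
\begin{equation}\label{key}
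m_\la(Tg)\le Tg+\frac{C_n}{\la}Mg,\qquad g\ge0.
\end{equation}
Taking norms and absorbing $\|Tg\|_X$ bounds $T$ on $X$, which is part (ii) in dual form. Part (i) comes from the inequality
$$\int_{\R^n}|fg|\le\frac2N\int_{\R^n}(m_\la f)\,Mg,\qquad \la=2^{-(n+1)N},$$
which is read off from the Calder\'on--Zygmund decomposition.

Several ideas here are borrowed. The absorption step is the one applied to \eqref{old} in \cite{L24}, following \cite{L10}, and the reduction of part (i) to characteristic functions is also taken from \cite{L24}. Adjoints of linearized maximal operators are classical; see, e.g., de la Torre \cite{T96}. The kernel computation behind \eqref{key} is a one-sided version of the familiar one showing that the balayage of a Carleson measure is in $BMO$ \cite[Ch.~VI]{G81}. The closest argument we know is in the appendix of \cite{L26}, where the dyadic sharp function of a dyadic adjoint is bounded by $2Mg$ and the Fefferman--Stein inequality is then applied. Our observation is that the absorption can be carried out on $Tg$ itself. The smooth kernel keeps the coefficient of $Tg$ in \eqref{key} equal to $1$ on all cubes, dyadic or not.

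Theorem \ref{main} was used in \cite{L24} to settle two conjectures of Nieraeth \cite[Conjectures 2.38, 2.39]{N23}. For $p>0$ define $X^p$ by $\|f\|_{X^p}:=\||f|^{1/p}\|_X^p$. If $X$ is $r$-convex and $s$-concave, $1\le r<s\le\infty$, its rescaled space is
$$X_{r,s}:=\Big[\big[(X^r)'\big]^{(s/r)'}\Big]'.$$

\begin{theorem}[\cite{L24}]\label{resc}
For $X,r,s$ as above, the following hold.
\begin{enumerate}[(i)]
\item If $M$ is bounded on $[(X^r)']^{(s/r)'}$, then it is bounded on $X_{r,s}$ if and only if it is bounded on $X^r$.
\item $M$ is bounded on both $X_{r,s}$ and $(X_{r,s})'$ if and only if it is bounded on both $X^r$ and $(X')^{s'}$.
\end{enumerate}
\end{theorem}

The first statement follows quickly from Corollary \ref{crit}. For the second, \cite{L24} also uses Rutsky's results on $A_p$-regular spaces \cite{R14,R15}. We replace them by H\"older's inequality and an explicit choice of two test functions.

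Section 2 fixes the notation and recalls two standard tools. Section~3 contains the whole proof of Theorem \ref{main}. In Section 4 we prove Theorem~\ref{resc}, and we end with a short proof of Lerner's recent duality theorem for $s$-concave spaces \cite{L26}.

\section{Preliminaries}
We write $\av fQ:=\frac1{|Q|}\int_Qf$ and $a_+:=\max(a,0)$. The positive constants $c_n,C_n$ depend only on $n$ and may vary from line to line.

\subsection{Banach function spaces}
As in \cite{L24,LN24}, a Banach function space is a normed space $X$ of measurable functions on $\R^n$ which has the ideal property ($|g|\le|f|$ implies $\|g\|_X\le\|f\|_X$) and the Fatou property ($0\le f_j\uparrow f$ implies $\|f_j\|_X\uparrow\|f\|_X$), and is saturated (every set of positive measure has a subset $F$ of positive measure with $\chi_F\in X$). We agree that $\|f\|_X=\infty$ for $f\notin X$. The norm
$$\|f\|_{X'}:=\sup_{\|g\|_X\le1}\int_{\R^n}|fg|$$
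defines the Banach function space $X'$, and $X''=X$ isometrically by the Lorentz--Luxemburg theorem (see \cite{LN24}).

The space $X$ is $p$-convex if $\|(\sum|f_j|^p)^{1/p}\|_X\le(\sum\|f_j\|_X^p)^{1/p}$ for all finite families in $X$, and $p$-concave if the reverse inequality holds.

\subsection{The operator $m_\la$}
By the definition of the rearrangement, $(f\chi_Q)^*(\la|Q|)>\alpha$ exactly when $|Q\cap\{|f|>\alpha\}|>\la|Q|$. Hence
\begin{equation}\label{level}
\{m_\la f>\alpha\}=\{M\chi_{\{|f|>\alpha\}}>\la\},\qquad\alpha>0,
\end{equation}
and, by Chebyshev's inequality,
\begin{equation}\label{cheb}
(f\chi_Q)^*(\la|Q|)\le\la^{-1}\av{|f|}Q.
\end{equation}

\subsection{The Calder\'on--Zygmund decomposition}
From now on, $\tau:=2^{-n-1}$. Let $M^{\mathscr D}$ be the maximal operator over the grid $\mathscr D$ of dyadic cubes. Given $0\le h\in L^1$, set
$$\Omega_k:=\{M^{\mathscr D}h>\tau^k\},\qquad D_k:=\Omega_k\setminus\Omega_{k-1},\qquad k\in\Z.$$
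The sets $D_k$ are pairwise disjoint. Let $\mathcal S_k$ be the family of maximal dyadic cubes with $\av hQ>\tau^k$. These cubes partition $\Omega_k$, and
\begin{equation}\label{half}
|Q\cap D_k|\ge\tfrac12|Q|,\qquad Q\in\mathcal S_k.
\end{equation}
Indeed, by maximality, $\av hQ\le2^n\tau^k$ and every cube of $\mathcal S_{k-1}$ meeting $Q$ lies in $Q$. Therefore $|Q\cap\Omega_{k-1}|\le\tau^{1-k}\int_Qh\le\frac12|Q|$.

\subsection{A smooth maximal operator}
For $t>0$ let
$$P_t(x):=\frac{t}{(t+|x|)^{n+1}}.$$
The integral of $P_t$ is finite and independent of $t$. Since
$$c_nt^{-n}\chi_{\{|x|\le t\}}\le P_t\le C_n\sum_{j\ge0}2^{-j}(2^jt)^{-n}\chi_{\{|x|\le2^jt\}},$$
we have the usual comparison
\begin{equation}\label{comp}
c_nMf\le\sup_{k\in\Z}P_{2^k}*|f|\le\sup_{t>0}P_t*|f|\le C_nMf.
\end{equation}

\section{Proof of Theorem \ref{main}}
Each part follows from an inequality in which the space $X$ does not appear. For part (i) it is the following.

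\begin{lemma}\label{lem1}
For all measurable $f,g$ and every integer $N\ge1$,
$$N\int_{\R^n}|fg|\le2\int_{\R^n}(m_{\tau^N}f)\,Mg.$$
\end{lemma}

\begin{proof}
Let $|E|<\infty$, and apply the decomposition of Section 2.3 to $h=\chi_E$. If $k\ge1$, then $E\subset\Omega_k$ up to a null set, by the Lebesgue differentiation theorem. Thus, by \eqref{half},
\begin{equation}\label{layer}
\int_E|g|\le\int_{\Omega_k}|g|\le2\sum_{Q\in\mathcal S_k}|Q\cap D_k|\av{|g|}Q\le2\int_{D_k}Mg.
\end{equation}
Summing over $k=1,\dots,N$ gives
$$N\int_E|g|\le2\int_{\{M\chi_E>\tau^N\}}Mg.$$
By monotone convergence, this holds for $|E|=\infty$ as well. Now take $E=\{|f|>\alpha\}$, use \eqref{level}, and integrate over $\alpha>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (i)]
If $\|g\|_X\le1$, the right-hand side in Lemma \ref{lem1} is at most $2\|M\|_{X\to X}\|m_{\tau^N}f\|_{X'}$. Taking the supremum over such $g$, we get
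\[
\ph_{X'}(\tau^N)\ge\frac{N}{2\|M\|_{X\to X}},\qquad N\ge1.\qedhere
\]
\end{proof}

For part (ii), given a measurable function $t:\R^n\to(0,\infty)$, define
$$Tg(x):=\int_{\R^n}P_{t(y)}(x-y)g(y)\,dy.$$

\begin{lemma}\label{lem2}
For every measurable $g\ge0$ and every $\la\in(0,1)$,
$$m_\la(Tg)\le Tg+\frac{C_n}{\la}Mg.$$
\end{lemma}

\begin{proof}
Fix a point $x$ and a cube $Q\ni x$ of diameter $d$. We claim that for all $t>0$ and $y\in\R^n$,
\begin{equation}\label{ker}
\frac1{|Q|}\int_Q\big(P_t(z-y)-P_t(x-y)\big)_+\,dz\le C_nP_d(x-y).
\end{equation}
If $|x-y|\le2d$, the left-hand side is at most $\|P_1\|_{L^1}/|Q|$, while $P_d(x-y)\ge c_n/|Q|$. If $|x-y|>2d$, then $|z-y|\ge\frac13(d+|x-y|)$ for all $z\in Q$. As $|\nabla P_t(\xi)|\le(n+1)|\xi|^{-n-1}$, the mean value theorem bounds the integrand by $C_nd\,(d+|x-y|)^{-n-1}=C_nP_d(x-y)$. This proves \eqref{ker}.

Now $Tg(z)\le Tg(x)+v(z)$, where
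$$v(z):=\int_{\R^n}\big(P_{t(y)}(z-y)-P_{t(y)}(x-y)\big)_+\,g(y)\,dy.$$
By \eqref{ker} and \eqref{comp}, $\av vQ\le C_nP_d*g(x)\le C_nMg(x)$. Hence, by \eqref{cheb},
$$\big((Tg)\chi_Q\big)^*(\la|Q|)\le Tg(x)+(v\chi_Q)^*(\la|Q|)\le Tg(x)+\frac{C_n}\la Mg(x).$$
It remains to take the supremum over $Q\ni x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (ii)]
Let $f\in X'$ and $g\in X$ be non-negative, and let $N\ge1$. Choose a measurable $t(y)\in\{2^k:|k|\le N\}$ such that
$$P_{t(y)}*f(y)=\max_{|k|\le N}P_{2^k}*f(y),$$
and let $T$ be the corresponding operator. By \eqref{comp},
$$Tg\le\sum_{|k|\le N}P_{2^k}*g\le C_n(2N+1)Mg,$$
so $\|Tg\|_X<\infty$. Lemma \ref{lem2} gives
$$\ph_X(\la_0)\|Tg\|_X\le\|m_{\la_0}(Tg)\|_X\le\|Tg\|_X+\frac{C_n}{\la_0}\|Mg\|_X.$$
Subtracting $\|Tg\|_X$ and using Tonelli's theorem, we find that
$$\int_{\R^n}\Big(\max_{|k|\le N}P_{2^k}*f\Big)g=\int_{\R^n}f\,Tg\le\frac{C_n\|f\|_{X'}\|Mg\|_X}{\la_0(\ph_X(\la_0)-1)}.$$
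Let $N\to\infty$, apply \eqref{comp}, and take the supremum over $\|g\|_X\le1$. The result is
\[
\|M\|_{X'\to X'}\le\frac{C_n\|M\|_{X\to X}}{\la_0(\ph_X(\la_0)-1)}.\qedhere
\]
\end{proof}

\begin{remark}
The proof of part (i) in \cite{L24} shows that $\ph_{X'}$ grows at least like a power of $1/\la$. This too can be seen from \eqref{layer}. Put $B:=\|M\|_{X\to X}$ and $\theta:=1-\frac1{4B}$. Rubio de Francia's majorant $w:=\sum_{j\ge0}(2B)^{-j}M^j|g|$ satisfies $|g|\le w$, $\|w\|_X\le2\|g\|_X$ and $Mw\le2Bw$. With $w$ in place of $g$, \eqref{layer} gives $\int_{\Omega_{k-1}}w\le\theta\int_{\Omega_k}w$. Hence $\int_E|g|\le\theta^{N-1}\int_{\Omega_N}w$, and, as above, $\ph_{X'}(\tau^N)\ge\frac12\theta^{1-N}$.
\end{remark}

\section{Proof of Theorem \ref{resc}}
Let $X$ be $r$-convex and $s$-concave, and write
$$q:=(s/r)',\qquad\gamma:=\frac1r-\frac1s=\frac1{rq},\qquad W:=(X^r)',\qquad Z:=X_{r,s}.$$
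We use the following structural facts from \cite[Section 2]{N23}, none of which involves $M$. The spaces $X^r$ and $W^q$ are Banach function spaces, so that $W'=X^r$ and $Z'=W^q$. Also, $X'$ is $s'$-convex and $r'$-concave, and $(X')_{s',r'}=Z'$ by \cite[Prop. 2.14]{N23}. Note that $M$ is bounded on $X^p$ exactly when $M_pf:=M(|f|^p)^{1/p}$ is bounded on $X$.

The next lemma is the easy half of Nieraeth's factorization formula \cite[Cor. 2.12]{N23}. When $r=1$ or $s=\infty$, factors with exponent zero are to be omitted.

\begin{lemma}\label{hold}
For non-negative $f\in Z$, $g\in Z'$ and $h\in L^1$,
$$\|f^\gamma h^{1/s}\|_X\le\|f\|_Z^\gamma\|h\|_{L^1}^{1/s},\qquad\|g^\gamma h^{1/r'}\|_{X'}\le\|g\|_{Z'}^\gamma\|h\|_{L^1}^{1/r'}.$$
\end{lemma}

\begin{proof}
If $\psi\ge0$ and $\|\psi\|_W\le1$, then $\|\psi^q\|_{Z'}\le1$, and by H\"older's inequality,
$$\int f^{1/q}h^{1/q'}\psi\le\Big(\int f\psi^q\Big)^{1/q}\|h\|_{L^1}^{1/q'}\le\|f\|_Z^{1/q}\|h\|_{L^1}^{1/q'}.$$
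The supremum of the left-hand side is $\|f^{1/q}h^{1/q'}\|_{X^r}=\|f^\gamma h^{1/s}\|_X^r$, which gives the first estimate. For the second, if $\psi\ge0$ and $\|\psi\|_X\le1$, then
$$\int g^\gamma h^{1/r'}\psi\le\Big(\int g^{1/q}\psi^r\Big)^{1/r}\|h\|_{L^1}^{1/r'}\le\|g^{1/q}\|_W^{1/r}\|h\|_{L^1}^{1/r'},$$
and $\|g^{1/q}\|_W^{1/r}=\|g\|_{Z'}^\gamma$.
\end{proof}

For part (i) and for the ``only if'' half of part (ii) we repeat the short deductions of \cite{L24}. The new argument is the one for the ``if'' half.

\begin{proof}[Proof of Theorem \ref{resc}, part (i)]
By assumption, $M$ is bounded on $W^q$. Since $Mf\le M_qf$, it is also bounded on $W$. The identity $m_\la(|f|^q)=(m_\la f)^q$ gives $\ph_{W^q}=(\ph_W)^q$. By Corollary \ref{crit}, $M$ is therefore bounded on $(W^q)'=Z$ if and only if it is bounded on $W'=X^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resc}, part (ii)]
If $M$ is bounded on $Z$ and $Z'$, then part (i), applied to $(X,r,s)$ and to $(X',s',r')$, shows that it is bounded on $X^r$ and $(X')^{s'}$.

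Conversely, suppose that $K:=\|M_r\|_{X\to X}\|M_{s'}\|_{X'\to X'}<\infty$. Let $f,g\ge0$ be bounded and compactly supported, with $\|f\|_Z\le1$ and $\|g\|_{Z'}\le1$. Let $\mathcal S$ be a finite family of cubes which is sparse, meaning that there are pairwise disjoint sets $E_Q\subset Q$ with $|E_Q|\ge\frac12|Q|$. Put $Af:=\sum_{Q\in\mathcal S}\av fQ\chi_Q$ and
$$I:=\sum_{Q\in\mathcal S}\av fQ\av gQ|Q|=\int f\,Ag=\int g\,Af<\infty.$$
We test the hypothesis on the functions
\begin{align*}
u&:=f^{1/r}(Ag)^{1/s}=f^\gamma(f\,Ag)^{1/s},\\
v&:=g^{1/s'}(Af)^{1/r'}=g^\gamma(g\,Af)^{1/r'}.
\end{align*}
By Lemma \ref{hold}, $\|u\|_X\|v\|_{X'}\le I^{1/s+1/r'}=I^{1-\gamma}$. On each $Q\in\mathcal S$ we have $Af\ge\av fQ$ and $Ag\ge\av gQ$, and so
$$M_ru\ge\av fQ^{1/r}\av gQ^{1/s},\qquad M_{s'}v\ge\av gQ^{1/s'}\av fQ^{1/r'}\qquad\text{on }Q.$$
Multiply these inequalities, integrate over $E_Q$ and sum. This gives
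$$I\le2\int(M_ru)(M_{s'}v)\le2K\|u\|_X\|v\|_{X'}\le2KI^{1-\gamma},$$
that is, $I\le(2K)^{1/\gamma}$. By monotone convergence, the same bound holds for countable sparse families.

The rest is standard. Apply Section 2.3 to $h=f$. By \eqref{half}, the family $\mathcal S:=\bigcup_k\mathcal S_k$ is sparse. Since $M^{\mathscr D}f\le\tau^{k-1}$ on $D_k$, we have $M^{\mathscr D}f\le\tau^{-1}Af$. Therefore
$$\int(M^{\mathscr D}f)\,g\le\tau^{-1}(2K)^{1/\gamma}.$$
The argument applies verbatim to each of the shifted grids
$$\mathscr D_\omega:=\{2^{-k}([0,1)^n+m+(-1)^k\omega):k\in\Z,\ m\in\Z^n\},\quad\omega\in\{0,\tfrac13\}^n,$$
and $Mf\le C_n\sum_\omega M^{\mathscr D_\omega}f$ (see, e.g., \cite{HP13}). Hence $\int(Mf)g\le C_n(2K)^{1/\gamma}$. Decomposing $g$ instead of $f$ gives the same bound for $\int f\,Mg$. By monotone convergence and duality, $M$ is bounded on $Z$ and on $Z'$, with norms at most $C_n(2K)^{1/\gamma}$.
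\end{proof}

We close with one more use of the sets $D_k$. The following result was conjectured by Nieraeth \cite{N24} and proved by Lerner \cite{L26} through a corona decomposition. It turns out that the hypothesis of Theorem \ref{main}(ii) can be checked directly. Concavity enters much as it does in \cite[Lemma~3.1]{L26}.

\begin{theorem}[\cite{L26}]
If $M$ is bounded on a Banach function space $X$ which is $s$-concave for some $1<s<\infty$, then $M$ is bounded on $X'$.
\end{theorem}

\begin{proof}
Let $f\in X$ have compact support, and let $N\ge1$. For $j\in\Z$ let $D_k^j$ be the sets of Section 2.3 for $h=\chi_{\{|f|>2^j\}}$, and put
$$h_k:=\sup_{j\in\Z}2^j\chi_{D_k^j},\qquad k=1,\dots,N.$$
By \eqref{half}, $Mh_k\ge2^{j-1}$ a.e.\ on $\{|f|>2^j\}$, and so $|f|\le4Mh_k$ a.e. For fixed $j$, the sets $D_1^j,\dots,D_N^j$ are disjoint and, by \eqref{level}, lie in $\{m_{\tau^N}f>2^j\}$. Thus
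$$\sum_{k=1}^Nh_k^s\le\sum_{j\in\Z}2^{js}\chi_{\{m_{\tau^N}f>2^j\}}\le2(m_{\tau^N}f)^s.$$
In particular $h_k\in X$, because $m_{\tau^N}f\le\tau^{-N}Mf$. By $s$-concavity,
$$N^{1/s}\|f\|_X\le4\|M\|_{X\to X}\Big(\sum_{k=1}^N\|h_k\|_X^s\Big)^{1/s}\le8\|M\|_{X\to X}\|m_{\tau^N}f\|_X.$$
The Fatou property removes the restriction on the support of $f$. Hence $\ph_X(\tau^N)>1$ for large $N$, and Theorem \ref{main}(ii) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{G81}
J.B. Garnett, \emph{Bounded analytic functions}, Academic Press, New York, 1981.

\bibitem{HP13}
T. Hyt\"onen and C. P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE \textbf{6} (2013), 777--818.

\bibitem{L00}
A.K. Lerner, \emph{On pointwise estimates for maximal and singular integral operators}, Studia Math. \textbf{138} (2000), 285--291.

\bibitem{L10}
A.K. Lerner, \emph{Some remarks on the Fefferman--Stein inequality}, J. Anal. Math. \textbf{112} (2010), 329--349.

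\bibitem{L24}
A.K. Lerner, \emph{A note on the maximal operator on Banach function spaces}, arXiv:2404.15671.

\bibitem{L26}
A.K. Lerner, \emph{Dual boundedness of the maximal operator on concave Banach function spaces}, arXiv:2608.01140.

\bibitem{LN24}
E. Lorist and Z. Nieraeth, \emph{Banach function spaces done right}, Indag. Math. \textbf{35} (2024), 247--268.

\bibitem{N23}
Z. Nieraeth, \emph{Extrapolation in general quasi-Banach function spaces}, J. Funct. Anal. \textbf{285} (2023), Paper No. 110130.

\bibitem{N24}
Z. Nieraeth, \emph{The Muckenhoupt condition}, arXiv:2405.20907.

\bibitem{R14}
D.V. Rutsky, \emph{$A_1$-regularity and boundedness of Calder\'on--Zygmund operators}, Studia Math. \textbf{221} (2014), 231--247.

\bibitem{R15}
D.V. Rutsky, \emph{Remarks on $A_p$-regular lattices of measurable functions}, St. Petersburg Math. J. \textbf{27} (2016), 813--823.

\bibitem{T96}
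A. de la Torre, \emph{On the adjoint of the maximal function}, in: Function spaces, differential operators and nonlinear analysis (Paseky nad Jizerou, 1995), Prometheus, Prague, 1996, 189--194.

\end{thebibliography}

\end{document}
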